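# Canonical scrolls, residues and Clifford's inequality.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Fuentes and Pedreira which reduces the projective normality of a canonical scroll to that of its two directrix curves. It uses the Riemann–Roch Theorem, residues and Clifford's inequality, and it treats all base curves at once. It also gives the exact answer in the two cases excluded from the original statement. We then recover the projective normality of the generic canonical scroll. Short proofs of the existence and projection theorems are included.

**Mathematics Subject Classification:** Primary, 14J26; secondary, 14H45, 14H51.

**Key Words:** Ruled surfaces, double covers, residues, projective normality.

## Introduction.

Let $X$ be a smooth complex projective curve of genus $g\ge1$, with canonical divisor $K$. Let $\gamma:C\to X$ be a double cover, where $C$ is a nonhyperelliptic curve of genus at least $4$. The fibres of $\gamma$ span lines in the canonical space of $C$, and these lines sweep out a *canonical scroll* $R$. It has two distinguished directrix curves, which are the images of $X$ by $|K|$ and by a nonspecial system $|B|$ of degree $b\ge 2g-2$.

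These scrolls were introduced by L. Fuentes and M. Pedreira in [6], following an idea of C. Segre. Their principal theorem ([6], Theorem 5.11) concerns the cokernel $s_m(L)$ of the map $\operatorname{Sym}^mH^0(L)\to H^0(mL)$. If $H$ is the hyperplane class on the ruled surface associated to $R$, it states that
$$s_m(H)\cong s_m(K)\oplus s_m(B),$$
except when $m\ge3$ and $(g,b)=(2,3)$ or $(3,4)$. From it they deduce that the generic canonical scroll over a nonhyperelliptic curve is projectively normal, apart from some particular cases ([6], Theorem 5.16).

The main difficulty is the surjectivity of $H^0(B)\otimes H^0(K)\to H^0(B+K)$. For hyperelliptic $X$, the proof in [6] classifies the hyperelliptic double covers, describes the map given by $|B|$, and applies the general position theorem and a lemma of Lange and Martens. For nonhyperelliptic $X$, it uses Noether's Theorem and pencils of quadric cones. Green's $H^0$-Lemma is used for the higher degrees. The later paper [7] gives a shorter argument, also based on the $H^0$-Lemma, but for canonical scrolls it applies only when $b\ge2g+1$.

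Our proof has two steps. A linear form which kills all products is a weighted sum of residues along a divisor of $|B|$, and if the form is nonzero its weights split that divisor into two parts. The pull-back of either part then violates Clifford's inequality on $C$. None of the tools of the previous paragraph is needed.

The ingredients have precedents. Green and Lazarsfeld reduce Noether's Theorem to Clifford's by means of a rank two bundle ([9]; [11], Exercise 3.5), and our residue argument is an elementary counterpart of that reduction. Its linear algebra is familiar from Gale duality [5] and from products of linear codes [13]. The map above is also the anti-invariant part of Noether's map for $C$, a decomposition which is standard in the theory of Prym varieties [4]. We do not assume Noether's Theorem for either curve.

In §1 we fix the notation and apply Clifford's inequality to the double cover. In §2 we prove that canonical scrolls exist and that every linearly normal special scroll is a projection of one. In §3 we carry out the residue computation. In §4 we prove the principal theorem and its application to generic scrolls. The whole proof of the principal theorem consists of Lemma 1.2, Proposition 3.2 and Theorem 4.1, and it is independent of §2.

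## 1. Double covers and canonical scrolls.

For a divisor $D$ on $X$ we write $H^i(D)$ for $H^i(X,\mathcal O_X(D))$, and $h^i(D)$ for its dimension. The notation $D>0$ means that $D$ is effective and nonzero.

We recall the standard description of double covers ([3], I.17). A smooth connected double cover $\gamma:C\to X$ is given by a divisor class $B\not\sim K$ and a reduced branch divisor $\Delta\in|2(B-K)|$, possibly zero. Every such pair occurs, and
$$\gamma_*\mathcal O_C\cong\mathcal O_X\oplus\mathcal O_X(K-B),\qquad K_C\sim\gamma^*B .$$
In particular $b=\deg B\ge2g-2$, the divisor $B$ is nonspecial, and $C$ has genus $b+1$. Moreover $\gamma_*\omega_C\cong\mathcal O_X(K)\oplus\mathcal O_X(B)$.

**Definition 1.1.** In this situation $S=\mathbf P(\mathcal O_X(K)\oplus\mathcal O_X(B))$ is a *canonical ruled surface*. We denote its tautological class by $H$. If $C$ is nonhyperelliptic and $b\ge3$, we say that $B$ *defines a canonical scroll*, namely the image $R\subset\mathbf P^b$ of $S$ by $|H|$.

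For a canonical scroll we have $b\ge\max(3,2g-2)$. Therefore
$$h^0(B)=b+1-g\ge2,\quad\text{with equality exactly when }(g,b)=(2,3)\text{ or }(3,4).\tag{1}$$

We use Clifford's Theorem in the following form ([10], IV.5.4): *if $A,A'>0$ and $A+A'$ is a canonical divisor on a nonhyperelliptic curve, then $2h^0(A)\le\deg A+1$.*

**Lemma 1.2.** *Suppose that $B$ defines a canonical scroll. Then $|B|$ is base-point-free, and $L=B$ satisfies*
$$h^0(D_1)+h^0(D_2)\le h^0(L)\quad\text{whenever }L\sim D_1+D_2\text{ with }D_1,D_2>0.\tag{$*$}$$

**Proof:** The divisor $\gamma^*D_1+\gamma^*D_2$ is canonical on $C$, and $\gamma^*D_1$ has degree $2\deg D_1$. The projection formula and Clifford's Theorem give
$$h^0(D_1)+h^0(K-D_2)=h^0(C,\gamma^*D_1)\le\deg D_1 .$$
Add $\deg D_2+1-g$ to both sides. By Riemann–Roch the result is $(*)$.

If $P$ were a base point of $|B|$, then $(*)$ with $D_1=P$ would give $1+h^0(B)\le h^0(B)$. ∎

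## 2. The existence and projection theorems.

Fix $b\ge2g-2$ and put $a=2b-4g+4$. Let $Z_b\subset\operatorname{Pic}^b(X)$ be the set of classes $B\not\sim K$ with $|2(B-K)|\neq\emptyset$. By a *generic* $B$ we mean a member of a suitable dense open subset of $Z_b$. The next statement contains the existence theorem ([6], Theorem 4.4).

**Proposition 2.1.**

1. *$Z_b$ is nonempty, of pure dimension $\min(a,g)$, and its generic member defines a canonical ruled surface. If $b\ge3g-2$, every class of degree $b$ does.*
2. *If $B$ defines a canonical ruled surface and either $K$ or $B$ is very ample, then $B$ defines a canonical scroll.*

**Proof:** 1. The map $B\mapsto2(B-K)$ is a finite étale cover of $\operatorname{Pic}^a(X)$, of degree $2^{2g}$. The set $Z_b$ is the preimage of the variety $W_a$ of effective classes, with $K$ removed when $a=0$. Now $W_a$ is irreducible of dimension $\min(a,g)$, and its generic class contains a reduced divisor. If $b\ge3g-2$, then $a\ge2g$. In this case every class of degree $a$ is base-point-free, so it contains a reduced divisor.

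2. Up to fixed divisors, both $|K|$ and $|B|$ pull back to subsystems of $|K_C|$. Hence the canonical image of $C$ dominates $X$, and it cannot be rational. Either hypothesis also forces $b\ge3$. ∎

The projection theorem ([6], Theorem 2.5) follows from Serre duality, without choosing a bisecant curve.

**Theorem 2.2.** *Let $R'$ be a linearly normal special scroll of degree $d$ over $X$. Every $B$ of degree $b\ge d+3g$ defines a canonical scroll $R$, and $R'$ is the projection of $R$ from the span of a finite subscheme.*

**Proof:** The first assertion follows from Proposition 2.1. The scroll $R'$ is the image of $\mathbf P(\mathcal E)$ by its complete tautological system, where $\mathcal E$ is globally generated of rank $2$ and degree $d$, and $h^1(\mathcal E)>0$. By duality there is a nonzero map $\alpha:\mathcal E\to\mathcal O_X(K)$.

The bundle $\mathcal E^\vee(B)\cong\mathcal E\otimes(\det\mathcal E)^{-1}(B)$ is globally generated, since $b-d\ge2g$. So a general map $\beta:\mathcal E\to\mathcal O_X(B)$ vanishes nowhere and is generically independent of $\alpha$. We obtain
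$$0\longrightarrow\mathcal E\xrightarrow{(\alpha,\beta)}\mathcal O_X(K)\oplus\mathcal O_X(B)\longrightarrow\mathcal Q\longrightarrow0 .$$
Since $\beta$ is surjective, $\mathcal Q$ is a torsion quotient of $\mathcal O_X(K)$. Thus $\mathcal Q\cong\mathcal O_A$ for an effective divisor $A$.

The last surjection lifts $A$ to a finite subscheme of $S$, and $H^0(\mathcal E)$ is the space of sections of $H$ vanishing on it. The two bundles coincide outside $A$. Hence the projection given by this space sends the general generator of $R$ onto the corresponding generator of $R'$. ∎

## 3. Multiplication of sections and residues.

**Definition 3.1.** We denote by $s(L,M)$ the cokernel of $H^0(L)\otimes H^0(M)\to H^0(L+M)$, and by $s_m(L)$ the cokernel of $H^0(L)^{\otimes m}\to H^0(mL)$. The divisor $L$ is *normally generated* if $s_m(L)=0$ for all $m\ge2$. As in [6], the scroll $R$ is called *projectively normal* if $H$ is normally generated on $S$.

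Results like the following are classical; see [2] and [8], §4. Parts (a) and (b) are usually derived from the base-point-free pencil trick and the $H^0$-Lemma. We obtain all three by restricting to one divisor.

**Proposition 3.2.** *Let $|L|$ be a base-point-free linear system on $X$.*

(a) *If $M-L$ is nonspecial, then $s(L,M)=0$.*

(b) *If $h^0(L)\ge3$, then $s(L,K+L)=0$.*

(c) *If $L$ satisfies $(*)$, then $s(L,K)=0$.*

**Proof:** The case $L\sim0$ is trivial. Otherwise, by Bertini's Theorem, we may take $L=P_1+\dots+P_d$ with distinct points $P_i$. Then $H^0(L)$ is the space of functions with at most simple poles at these points.

Choose a local coordinate $z_i$ at $P_i$. For $f\in H^0(L)$, let $p(f)\in\mathbf C^d$ be the vector of its coefficients of $1/z_i$. The image $V$ of $p$ has dimension $h^0(L)-1$. Since $|L|$ has no base points, a general vector of $V$ has no zero coordinate.

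Because $1\in H^0(L)$, the image of $H^0(L)\otimes H^0(M)$ always contains $H^0(M)$, which is the kernel of the restriction $H^0(M+L)\to H^0(\mathcal O_L(M+L))$. Thus in (a) and (b) it suffices to show that the products span $H^0(\mathcal O_L(M+L))$.

(a) The restriction $H^0(M)\to H^0(\mathcal O_L(M))$ is onto, since $h^1(M-L)=0$. Multiplication by a general $f\in H^0(L)$ is an isomorphism $\mathcal O_L(M)\to\mathcal O_L(M+L)$.

(b) The residues of the forms in $H^0(K+L)$ fill the hyperplane $\sum x_i=0$ of $\mathbf C^d$. Identify $H^0(\mathcal O_L(K+2L))$ with $\mathbf C^d$ by the coefficients of $dz_i/z_i^2$. If $v=p(f)$ has no zero coordinate, then $f\cdot H^0(K+L)$ restricts onto the hyperplane $\sum x_i/v_i=0$. Since $\dim V\ge2$, there are two such vectors $v$ which are not proportional. The two hyperplanes are distinct, so they span $\mathbf C^d$.

(c) Let $W\subset\mathbf C^d$ be the space of vectors $\big((\omega/dz_i)(P_i)\big)_i$ with $\omega\in H^0(K)$. For the standard bilinear form on $\mathbf C^d$ we have
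$$V=W^\perp .$$
Indeed, the Residue Theorem gives $V\subset W^\perp$, and both spaces have dimension $d-g+h^0(K-L)$.

Consider a linear form on $H^0(K+L)$ which kills all products $f\omega$. It kills $H^0(K)$, so it can be written as
$$\eta\longmapsto\sum_i\lambda_i\operatorname{Res}_{P_i}\eta .$$
Its vanishing on products says that $\sum\lambda_iv_iw_i=0$ for all $v\in V$ and $w\in W$. In other words, the diagonal operator $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ preserves $V$.

Suppose that the $\lambda_i$ are not all equal. Let $D_1$ be the sum of the points with $\lambda_i=\lambda_1$, and let $D_2=L-D_1>0$. The projection onto the coordinates of $D_1$ is a polynomial in $\Lambda$, so it preserves $V$. Hence, for each $f\in H^0(L)$, some $f_1\in H^0(D_1)$ has the same polar parts as $f$ along $D_1$. Then $f-f_1\in H^0(D_2)$, and so
$$H^0(L)=H^0(D_1)+H^0(D_2).$$
Both summands contain the constants, which contradicts $(*)$.

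Thus all the $\lambda_i$ are equal, and the linear form is zero by the Residue Theorem. ∎

## 4. Projective normality.

We can now prove the principal theorem.

**Theorem 4.1.** *Suppose that $B$ defines a canonical scroll. For every $m\ge2$,*
$$s_m(H)\cong s_m(K)\oplus s_m(B)\oplus T_m,$$
*where $\dim T_m=m-2$ if $(g,b)=(2,3)$ or $(3,4)$, and $T_m=0$ in all other cases.*

**Proof:** The decomposition
$$H^0(S,mH)=\bigoplus_{i+j=m}H^0(iB+jK)$$
is compatible with multiplication. So $s_m(H)=\bigoplus_{i+j=m}s_{i,j}$, where $s_{i,j}$ is the cokernel of
$$H^0(B)^{\otimes i}\otimes H^0(K)^{\otimes j}\longrightarrow H^0(iB+jK).$$
The extreme terms are $s_m(K)$ and $s_m(B)$. Let $T_m$ be the sum of the others.

By Lemma 1.2 and Proposition 3.2(c), $s_{1,1}=0$. The systems $|K|$ and $|B|$ are base-point-free, and $B$ plus any effective divisor is nonspecial. Therefore, for $i,j\ge1$, Proposition 3.2(a) gives
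$$s_{i,j}=0\ \Rightarrow\ s_{i,j+1}=0,\tag{2}$$
$$s_{i,j}=0\ \Rightarrow\ s_{i+1,j}=0,\quad\text{provided that } i\ge2\text{ or } jK\text{ is nonspecial}.\tag{3}$$

If $h^0(B)\ge3$, then $s_{2,1}=0$ by Proposition 3.2(b). Applying (3) and then (2), we get $s_{i,j}=0$ for all $i,j\ge1$. By (1), this proves the theorem outside the two exceptional cases.

In those cases $g\ge2$, $b=g+1$ and $h^0(B)=2$. Applying (2) and then (3), we get $s_{i,j}=0$ for $i\ge1$ and $j\ge2$. Thus $T_m=s_{m-1,1}$. Take $B$ effective and write $H^0(B)=\langle1,f\rangle$, where $f$ has polar divisor $B$. The products in $H^0((m-1)B+K)$ span
$$H^0(K)+fH^0(K)+\dots+f^{m-1}H^0(K).$$
This sum is direct, because a relation $f^n\omega_n=\sum_{k<n}f^k\omega_k$ forces $\omega_n\in H^0(K-B)=0$. Hence
$$\dim T_m=(m-1)(g+1)+g-1-mg=m-2.\qquad∎$$

**Corollary 4.2.** *A canonical scroll is projectively normal if and only if $K$ and $B$ are normally generated.*

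**Proof:** Only the exceptional cases need a comment. There $h^0(B)=2$ and $h^0(2B)=g+3>3$, so $s_2(B)\ne0$ and both conditions fail. ∎

It remains to examine the two directrix curves. Here we follow the plan of [6]. Put
$$\operatorname{Cliff}(A)=\deg A-2h^0(A)+2=g+1-h^0(A)-h^1(A).$$
For $g\ge4$, $\operatorname{Cliff}(X)$ is the minimum of this number over the divisors with $h^0(A)\ge 2$ and $h^1(A)\ge2$. For $g\le3$ it is $0$, except that it is $1$ for a plane quartic. We need the following standard facts.

* For $g\ge2$, $\operatorname{Cliff}(X)=0$ exactly when $X$ is hyperelliptic, and $\operatorname{Cliff}(X)=1$ exactly when $X$ is trigonal or a smooth plane quintic. Moreover $0\le\operatorname{Cliff}(X)\le\lfloor(g-1)/2\rfloor$, and a generic curve attains the upper bound (see [11], Exercise 3.5).
* (Martens; [1], IV, §5.) If $X$ is nonhyperelliptic and $g\ge5$, then $\dim W^1_4\le1$.
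* (Segre–Nagata; [12].) A rank two bundle $\mathcal E$ on $X$ has a line subbundle of degree at least $(\deg\mathcal E-g)/2$.

The next lemma is the nonspecial case of Theorem 1 of Green and Lazarsfeld [9]. We include their argument for completeness.

**Lemma 4.3.** *Let $B$ be very ample and nonspecial, of degree $2g-c$ with $c<\operatorname{Cliff}(X)$. Then $B$ is normally generated.*

**Proof:** By Proposition 3.2(a), it suffices to prove that $s(B,B)=0$. Suppose that a nonzero linear form on $H^0(2B)$ kills all products. By Serre duality it defines a nonsplit extension
$$0\to\mathcal O_X(K-B)\to\mathcal E\to\mathcal O_X(B)\to0$$
whose coboundary $H^0(B)\to H^1(K-B)=H^0(B)^\vee$ is zero. Thus $h^0(\mathcal E)=h^0(B)=g+1-c$.

Take a line subbundle $\mathcal O_X(A)\subset\mathcal E$ with $\deg A\ge\lfloor(g-1)/2\rfloor>c$. Since $\deg(K-B)=c-2$, it maps nontrivially to $\mathcal O_X(B)$. The extension does not split, so $A\sim B-D$ with $D>0$. The quotient of $\mathcal E$ by this subbundle is $\mathcal O_X(K-A)$, whence
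$$h^0(B)\le h^0(A)+h^1(A).\tag{4}$$
This says that $\operatorname{Cliff}(A)\le c$. As $\deg A>c$, it follows that $h^0(A)\ge2$.

If $\deg D=1$, then $h^0(A)=h^0(B)-1$ and $h^1(A)=0$, contrary to (4). So $\deg D\ge2$. Very ampleness gives $h^0(A)\le h^0(B)-2$, and (4) gives $h^1(A)\ge2$. Hence $\operatorname{Cliff}(X)\le c$, a contradiction. ∎

Finally we obtain Theorem 5.16 of [6]. In case 1(c), that theorem excludes all curves of genus $6$; only the plane quintics are excluded here.

**Theorem 4.4.** *Let $R$ be the canonical scroll defined by a divisor $B$ of degree $b$ on $X$.*

1. *If $X$ is nonhyperelliptic of genus $g\ge3$, then $R$ is projectively normal in each of these cases:*

   (a) *$b\ge2g+1$;*

   (b) *$b=2g$ and $B$ is generic;*

   (c) *$b=2g-1$, $g\ge5$, $B$ is generic, and $X$ is neither trigonal nor a smooth plane quintic;*

   (d) *$\operatorname{Cliff}(X)\ge3$, which holds when $X$ is generic of genus $g>6$.*

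2. *If $X$ is hyperelliptic, then $R$ fails to be projectively normal.*
3. *If $g=1$, then $R$ is projectively normal.*

**Proof:** We use Corollary 4.2 throughout.

1\. By Clifford's Theorem, $K$ satisfies $(*)$. Parts (c), (b) and (a) of Proposition 3.2 give $s(K,nK)=0$ for $n=1$, $n=2$ and $n\ge3$ respectively. So $K$ is normally generated; this is Noether's Theorem.

In all four cases $2g-b<\operatorname{Cliff}(X)$. By Lemma 4.3, we only have to show that $B$ is very ample. If it is not, there are points $P,Q$ with $h^1(B-P-Q)>0$. This means that
$$B\sim K+P+Q-F,\qquad F\text{ effective of degree }2g-b .$$
In case (a) this is impossible. In case (b) we have $F=0$, so these classes form a set of dimension at most $2$, while $Z_b$ has pure dimension $\min(4,g)\ge3$.

For the other two cases, double the relation to get
$$2P+2Q\sim2F+\Delta .$$
These two divisors are different. Otherwise the reduced divisor $\Delta$ would be zero, $F$ would equal $P+Q$, and we would have $B\sim K$. Therefore $h^0(2P+2Q)\ge2$. In case (d), where $g\ge7$, this contradicts $\operatorname{Cliff}(X)\ge3$.

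In case (c), $X$ has no pencil of degree at most $3$. So $|2P+2Q|$ is a base-point-free $g^1_4$, and $P$, $Q$ and the point $F$ are among its ramification points. Each $g^1_4$ thus accounts for finitely many classes $B$. By Martens' Theorem these classes form a set of dimension at most $1$, while $Z_b$ has pure dimension $2$.

2\. The canonical image of $X$ is a rational normal curve of degree $g-1$. So the image of $H^0(K)^{\otimes3}$ has dimension $3g-2<5g-5=h^0(3K)$, and $s_3(K)\ne0$.

3\. Here $K\sim0$, so $s_m(K)=0$ for all $m$. Since $b\ge3=2g+1$, the divisor $B$ is very ample and Lemma 4.3 applies. ∎
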